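\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\pD}{{}^p\mathcal D}
\newcommand{\kC}{\mathfrak C}
\newcommand{\wkC}{\widetilde{\mathfrak C}}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kt}{\mathfrak t}
\newcommand{\km}{\mathfrak m}
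\newcommand{\kl}{\mathfrak l}
\newcommand{\kj}{\mathfrak j}
\newcommand{\wW}{\widetilde W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bql}{\overline{\mathbb Q}_\ell}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}

\title{A local proof of the perversity of affine Springer coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract:}\end{center}
We give a short proof that the derived coinvariants of the affine Grothendieck--Springer sheaf are perverse, for every connected reductive group and every representation of its extended affine Weyl group. Earlier proofs rely on Yun's theorem on the spherical part of the Springer action, which comes from the Hitchin fibration, or on a conjectural refinement of it. We use instead Shapiro's lemma and an elementary bound on the codimension of root valuation strata.

\section{Introduction}

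\subsection{Preamble}

\subsubsection{The setting of \cite{BKV1}}
Let $G$ be a connected reductive group over an algebraically closed field $k$, with Lie algebra $\kg$, Borel pair $(B,T)$ and Weyl group $W$. We assume that the characteristic $p$ of $k$ does not divide $|W|$ (see also Remark \ref{char}). The classical Grothendieck--Springer sheaf on $\kg$ is perverse and carries an action of $W$. Its isotypic components are direct summands, so they are perverse too.

Bouthier, Kazhdan and Varshavsky \cite{BKV1} built an affine version of this theory. Let $\cL G$ be the loop group and $\kC_\bullet\subset\cL\kg$ the locus of compact, generically regular semisimple elements. They define a perverse $t$-structure on $\cY=[\kC_\bullet/\cL G]$. They show that the affine Grothendieck--Springer sheaf $\cS$ on $\cY$ is perverse and has an action of $\wW=X_*(T)\rtimes W$. A $\bql$-representation $\tau$ of $\wW$ then gives a complex of derived coinvariants
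\[
\cS_\tau=\coinv_{\wW}(\cS\otimes_{\bql}\tau),
\]
which is a candidate for an affine character sheaf. The group $\wW$ has higher homology, so the perversity of $\cS_\tau$ is no longer formal.

\subsubsection{Earlier work on the coinvariants}
Bouthier \cite[Thm.~5.3.1]{Bo} proved that $\cS_\tau$ is perverse when $G$ is semisimple and simply connected, $\tau$ is finite-dimensional, and $\tau|_{X_*(T)}$ is a sum of characters of finite order. His theorem assumes a conjecture, which lifts a theorem of Yun \cite{Yun} to the level of complexes. Yun's theorem compares the actions of $\bql[X_*(T)]^W$ and of the centralizer on the homology of an affine Springer fiber. Its proof is global.

Bouthier, Kazhdan and Varshavsky \cite[\S3.2]{BKV2} later gave an unconditional proof, valid for all $\tau$ and for loop groups as well. They use the constructibility of $\cS$ over $\bql[\wW]$ to reduce to an estimate on stalks. They deduce this estimate from Yun's theorem by an argument on quasi-coherent sheaves.

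\subsection{Induction and perversity}
We prove the following statement, which contains \cite[Thm.~5.3.1]{Bo}, without using Yun's theorem in any form.

\begin{thm}\label{main}
Let $G$ be connected reductive. For every $\bql$-representation $\tau$ of $\wW$, the complex $\cS_\tau$ is perverse.
\end{thm}

\subsubsection{The method}
As in \cite{Bo} and \cite{BKV2}, coinvariants are right $t$-exact, so only a lower bound on each root valuation stratum $(w,r)$ is at stake. In the notation of \ref{strata}, perversity allows cohomology in degrees $\geq-(2\delta_{w,r}+c_w+d(w,r))$, while $\cS$ lies in degrees $\geq-2\delta_{w,r}$. Taking coinvariants may therefore cost $c_w+d(w,r)$ degrees.

The roots of positive valuation define a Levi subgroup $M$. Let $\rho$ be its semisimple rank. Over the stratum, the cohomology of $\cS$ is induced from the non-extended affine Weyl group of $M$. That group contains $\bZ^\rho$ with finite index, so coinvariants cost at most $\rho$ degrees. On the other hand, the constant term of an element of the stratum is central in $\Lie(M)$, and this gives
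\[
\rho\leq c_w+d(w,r).
\]
The theorem follows. Apart from standard facts on reductive groups and classical Springer theory, our only input is the construction of the $t$-structure and of $\cS$ in \cite{BKV1}, recalled in \ref{recall}. We use no result of \cite{Bo} or \cite{BKV2}. In particular we need neither constructibility, nor finite generation over $\wW$, nor a reduction to stalks.

\subsubsection{Sources}
The reduction to a Levi subgroup is classical. The computation in Proposition \ref{decomp} goes back to Kazhdan and Lusztig \cite[\S5]{KL}. For a single element of the loop group, Bezrukavnikov and Varshavsky \cite[App.~B]{BV} use a decomposition and an induction of the same kind to transfer Yun's theorem from Lie algebras to groups. Lemma \ref{generators} is the known comparison with Lusztig's action \cite{Lu2}; see \cite[\S3.3]{Bo} and \cite[\S3.1]{BKV2}. We prove these facts below in the form we need. The new point is that, because of the inequality above, they already imply perversity.

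\begin{rem}\label{char}
The definition of $\cS_\tau$ rests on the main theorem of \cite{BKV1}, which was published under the hypothesis $p\nmid|W|$. Its authors have since noted \cite[Introduction]{BKV2} that they should also have assumed $p=0$ or $p>2h$, where $h$ is the Coxeter number. This proviso is inherited by the theorem of \cite{Bo} and by ours. We add no restriction of our own: the proof works for every $p\nmid|W|$ for which the results in \ref{recall} hold.
\end{rem}

\section{The affine Grothendieck--Springer fibration}

\subsection{Notation}

\subsubsection{The fibration}
Put $\cO=k[[t]]$, $F=k((t))$, $\kt=\Lie(T)$ and $\Lambda=X_*(T)$. Let $R$ be the set of roots. For $\al\in R$, let $u_\al:\mathbb G_a\to U_\al$ parametrize the root subgroup, with derivative $e_\al\in\kg_\al$. Let $I\subset\cL G$ be the Iwahori subgroup attached to $B$, and $\Fl=\cL G/I$. We write $\dot x$ for a representative of $x\in\wW=N_G(T)(F)/T(\cO)$. The group $\wW$ is generated by the simple affine reflections and the subgroup $\Omega$ of elements that normalize $I$.

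Let $\wkC_\bullet$ be the space of pairs $(gI,\g)\in\Fl\times\kC_\bullet$ with $\Ad(g)^{-1}\g\in\Lie(I)$. The second projection induces an ind-fp-proper morphism (fp stands for finitely presented)
\[
f:[\wkC_\bullet/\cL G]\cong[\Lie(I)_\bullet/I]\longrightarrow\cY.
\]
When we argue with geometric points, we tacitly replace $k$ by an algebraically closed extension.

\subsubsection{Root valuation strata}\label{strata}
We follow \cite{GKM1} and \cite[\S\S3--4]{BKV1}. Let $m=|W|$, let $\zeta\in k$ be a primitive $m$-th root of unity, and put $F'=k((t^{1/m}))$. For $w\in W$, let $T_w$ be the twist of $T$ by $w$. It is a torus over $F$, identified with $T$ over $F'$. There is an $F$-embedding $T_w\hookrightarrow G_F$ that is $G(F')$-conjugate to the inclusion of $T$, and it is unique up to $G(F)$-conjugacy \cite[\S4]{GKM2}.

The integral elements of $\Lie(T_w)$ form the pro-vector space
\[
\cL^+\kt_w=\Big\{\g=\sum_{i\geq0}\g_it^{i/m}\ :\ \g_i\in\kt,\ w^{-1}\g_i=\zeta^i\g_i\Big\}.
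\]
For $r:R\to\frac1m\bZ_{\geq0}$, let $\kt_{w,r}\subset\cL^+\kt_w$ be the locus where $d\al(\g)$ has valuation $r(\al)$ for all $\al\in R$. We only consider pairs $(w,r)$ for which it is nonempty. It is then open in a linear subspace of finite codimension $d(w,r)$. Put
\begin{equation}\label{nu}
c_w=\dim\kt-\dim\kt^w,\qquad
2\delta_{w,r}=\sum_{\al\in R}r(\al)-c_w,\qquad
\nu_{w,r}=2\delta_{w,r}+c_w+d(w,r).
\end{equation}
The embedding of $T_w$ gives a morphism $\psi_{w,r}:\kt_{w,r}\to\cY$. Up to isomorphism, it does not depend on the embedding chosen.

\subsection{The Levi subgroup of a stratum}
For the rest of this section we fix $(w,r)$ and put $R_M=\{\al\in R: r(\al)>0\}$.

\begin{lem}\label{levi}
\textup{(i)} The set $R_M$ is the root system of a Levi subgroup $M\supset T$. The Weyl group $W_M$ contains $w$, and it contains a reflection $s_\al$ if and only if $\al\in R_M$.

\textup{(ii)} The semisimple rank $\rho$ of $M$ satisfies $\rho\leq c_w+d(w,r)$.
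\end{lem}

\begin{proof}
(i) Choose $\g\in\kt_{w,r}(k)$, so that $R_M=\{\al: d\al(\g_0)=0\}$. Let $W'\subset W$ be the stabilizer of $\g_0$. It contains $w$. Since $|W'|$ is invertible in $k$, we have $\g_0\in\kt^{W'}=\Lambda^{W'}\otimes k$.

Let $M$ be the centralizer of the subtorus with cocharacter lattice $\Lambda^{W'}$. It is a Levi subgroup, and $W_M$ is the pointwise stabilizer of $\Lambda^{W'}$. Thus $W_M$ contains $W'$ and fixes $\g_0$, so $W_M=W'$. A root $\al$ belongs to $M$ if and only if it vanishes on $\Lambda^{W'}$, that is, if and only if $s_\al\in W_M$. If $\al$ vanishes on $\Lambda^{W'}$, then $d\al(\g_0)=0$. Conversely, if $d\al(\g_0)=0$, then $s_\al$ fixes $\g_0$ and lies in $W_M$.

(ii) The constant term of any point of $\kt_{w,r}$ is fixed by the $s_\al$ with $\al\in R_M$. It therefore lies in $\kt^{W_M}=\Lambda^{W_M}\otimes k$, which is a subspace of $\kt^w$ of dimension $\dim\kt-\rho$. The constant term map $\cL^+\kt_w\to\kt^w$ is linear and surjective. Hence
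\[
d(w,r)\geq\dim\kt^w-(\dim\kt-\rho)=\rho-c_w.\qedhere
\]
\end{proof}

Since $w\in W_M$, we may apply \ref{strata} to $M$ and choose the embedding of $T_w$ inside $M_F$, conjugate under $M(F')$ to the inclusion of $T$. The points of $\kt_{w,r}$ then become elements of $\km(F)$, where $\km=\Lie(M)$.

\subsubsection{Orbits in the affine flag variety}\label{orbits}
Let $M_{sc}$ be the simply connected cover of the derived group of $M$. Its affine Weyl group is
\[
H=\bZ R_M^\vee\rtimes W_M\subset\wW.
\]
For a coset $o=Hx$, the orbit $\Fl_o=M_{sc}(F)\dot xI/I$ does not depend on the choice of $x$.

The preimage $I_x$ of $\dot xI\dot x^{-1}$ in $M_{sc}(F)$ is the Iwahori subgroup of an alcove in the standard apartment. So there is a Bruhat decomposition $M_{sc}(F)=\bigsqcup_{y\in H}I_1\dot yI_x$. The orbit map $\cL M_{sc}/I_x\to\Fl$ sends the cell indexed by $y$ into the Schubert cell indexed by $yx$. It follows that the $\Fl_o$ are pairwise disjoint, and that a Schubert variety meets only finitely many of them. It meets each one in a closed subset: its preimage in the ind-projective $\cL M_{sc}/I_x$ is a closed finite union of cells, hence projective.

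\subsection{The fibration over a stratum}
The base change of $f$ along $\psi_{w,r}$ is
\[
q:X=\{(gI,\g)\in\Fl\times\kt_{w,r}:\Ad(g)^{-1}\g\in\Lie(I)\}\longrightarrow\kt_{w,r}.
\]
For $o\in H\backslash\wW$, let $X_o\subset X$ be the locus where $gI\in\Fl_o$.

\begin{prop}\label{decomp}
The $X_o$ are open and closed, and $X=\bigsqcup_{o\in H\backslash\wW}X_o$.
\end{prop}

\begin{proof}
By \ref{orbits}, it suffices to show that every geometric point $(gI,\g)$ of $X$ lies in some $X_o$. Choose $\lambda\in\Lambda$ with centralizer $M$, and let $\kg=\bigoplus_i\kg_i$ be its weight decomposition, so that $\kg_0=\km$. For $i\geq1$, let $N_i$ be the group generated by the $U_\al$ with $\langle\al,\lambda\rangle\geq i$. Let $U_M$ be the unipotent radical of $B\cap M$; it lifts to $M_{sc}$. Then $TU_MN_1$ is a Borel subgroup of $G$. By the Iwasawa decomposition we may assume that
\[
g=un\dot x,\qquad u\in U_M(F),\quad n\in N_1(F),\quad x\in\wW.
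\]
Put $\g'=\Ad(u)^{-1}\g\in\km(F)$ and $\kj=\Ad(\dot x)\Lie(I)$, so that $\Ad(n)^{-1}\g'\in\kj$. The Lie algebra $\kj$ is the direct sum of $\kt(\cO)$ and of lattices in the root spaces. In particular $\kj=\bigoplus_i\kj_i$, with $\kj_i$ a lattice in $\kg_i(F)$.

The component of weight $0$ of $\Ad(n)^{-1}\g'$ is $\g'$. Hence $\g'\in\kj_0$, and $\ad\g'$ preserves each $\kj_i$. For $i\geq1$, its determinant on $\kj_i$ is $\prod_{\langle\al,\lambda\rangle=i}d\al(\g)$. This is a unit, because these roots are not in $R_M$. Therefore
\begin{equation}\label{unit}
\{y\in\kg_i(F):[\g',y]\in\kj_i\}=\kj_i\qquad(i\geq1).
\end{equation}

Suppose that $n\in N_i(F)$. Write $n=n'n''$ with $n'\in N_{i+1}(F)$ and $n''=\prod_{\langle\al,\lambda\rangle=i}u_\al(y_\al)$. The component of weight $i$ of $\Ad(n)^{-1}\g'$ is $[\g',y]$, where $y=\sum y_\al e_\al$. By \eqref{unit} we have $y\in\kj_i$, so $n''\in\dot xI\dot x^{-1}$. We can thus replace $n$ by $n'$ without changing $gI$. After finitely many steps $n=1$, and $gI=u\dot xI\in\Fl_{Hx}$.
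\end{proof}

\subsubsection{Simple reflections}\label{simple}
Let $s$ be a simple affine reflection and $P=I\sqcup I\dot sI$ the associated parahoric subgroup. Its reductive quotient $L$ has maximal torus $T$ and two roots $\pm\al$. Put $\kl=\Lie(L)$, and let $B_L\subset L$ be the image of $I$. Then $f$ factors as
\[
[\Lie(I)_\bullet/I]\xrightarrow{\ \pi_P\ }[\Lie(P)_\bullet/P]\xrightarrow{\ f_P\ }\cY.
\]
Here $f_P$ is ind-fp-proper, because $\cL G/P$ is ind-projective. The map $\pi_P$ is a base change of the Grothendieck--Springer map $[\Lie(B_L)/B_L]\to[\kl/L]$. So it is proper and surjective, and it is an \'etale double cover above the regular semisimple locus $\kl^{rs}$. We denote its base change along $\psi_{w,r}$ by
\[
\pi:X\to X_P,\qquad(gI,\g)\mapsto(gP,\g).
\]

\begin{lem}\label{fibers}
Let $o\in H\backslash\wW$. Then $X_o\cup X_{os}=\pi^{-1}(V)$ for an open and closed $V\subset X_P$. If $os\neq o$, then $V$ lies above $\kl^{rs}$, and the deck transformation of $\pi$ over $V$ exchanges $X_o$ and $X_{os}$.
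\end{lem}

\begin{proof}
Write $o=Hx$, and let $\beta\in R$ be the image of $\al$ under the linear part of $x$. Then $xsx^{-1}$ is the reflection in an affine root with vector part $\beta$. By Lemma \ref{levi}(i), it lies in $H$ if and only if $\beta\in R_M$. So $os=o$ if and only if $\beta\in R_M$. Take a geometric point $(gI,\g)$ of $X_o$, with $g=u\dot x$ and $u$ in the image of $M_{sc}(F)$. The fiber of $\pi$ through it is contained in the projective line $gP/I$.

Suppose that $\beta\in R_M$. The line $\dot xP/I$ lies in the orbit of $\dot xI$ under the group generated by $U_\beta(F)$ and $U_{-\beta}(F)$. Hence $gP/I\subset\Fl_o$, and the fiber is contained in $X_o$.

Suppose that $\beta\notin R_M$. The element $\Ad(g)^{-1}\g\in\Ad(\dot x)^{-1}\km(F)$ has no component in $\kg_{\pm\al}(F)$, so its image $\xi\in\kl$ lies in $\kt$. The fiber is then the whole line if $d\al(\xi)=0$, and it is $\{gI,g\dot sI\}$ otherwise. These two points lie in $X_o$ and $X_{os}$ respectively, so the fiber is disconnected by Proposition \ref{decomp}. Hence $\xi\in\kl^{rs}$, and the fiber consists of one point of $X_o$ and one point of $X_{os}$.

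The same applies with $os$ in place of $o$. Thus $X_o\cup X_{os}$ and its complement are closed unions of fibers. Since $\pi$ is proper and surjective, their images are complementary closed subsets of $X_P$.
\end{proof}

\section{The affine Grothendieck--Springer sheaf}

\subsection{Results recalled from \cite{BKV1}}\label{recall}
Every stack $\mathcal X$ has a presentable stable $\infty$-category $\cD(\mathcal X)$ of $\bql$-sheaves, with $\ell\neq p$, and a dualizing object $\omega_{\mathcal X}$. This category does not change when $\mathcal X$ is replaced by its reduction. The pullbacks $\phi^!$ commute with colimits. If $\phi$ is ind-fp-proper, then $\phi^!$ has a left adjoint $\phi_!$, which commutes with $!$-base change \cite[5.3.6, 5.3.7]{BKV1}. By definition, $\cS=f_!\omega$. We use three facts.

\begin{enumerate}
\item[(A)] Each $\cD(\kt_{w,r})$ has a perverse $t$-structure, normalized so that $\omega$ is perverse, and both halves are stable under direct sums. An object $K\in\cD(\cY)$ lies in $\pD^{\geq0}(\cY)$ if and only if $\psi_{w,r}^!K\in\pD^{\geq-\nu_{w,r}}(\kt_{w,r})$ for all $(w,r)$. This is the definition of the $t$-structure on $\cY$, read on the smooth coverings $\kt_{w,r}$ of the reduced strata \cite[4.1.12, 6.1.2, 6.3.3, 6.4.2, 7.1.3]{BKV1}.

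\item[(B)] We have $\psi_{w,r}^!\cS\in\pD^{\geq-2\delta_{w,r}}(\kt_{w,r})$. This is the usual estimate for a map whose fibers have dimension $\delta_{w,r}$ \cite[4.3.4, 6.3.6 and the proof of 6.5.3]{BKV1}.

\item[(C)] Let $\cY_{rs}\subset\cY$ be the open stratum, where the discriminant is a unit. The sheaf $\cS$ is perverse, and the restriction $\End(\cS)\to\End(\cS|_{\cY_{rs}})$ is bijective. Over $\cY_{rs}$, the map $f$ is a $\wW$-torsor after passing to reductions, and this defines the action of $\wW$ on $\cS$ \cite[4.2.4, 7.1.4]{BKV1}. Explicitly, a point of the torsor can be written $(gI,\g)$ with $\Ad(g)^{-1}\g\in\kt(\cO)$, and $x\in\wW$ sends it to $(g\dot x^{-1}I,\g)$.
\end{enumerate}

\subsection{Lusztig's action}
For $x\in\Omega$, the formula $(gI,\g)\mapsto(g\dot x^{-1}I,\g)$ defines an $\cL G$-equivariant automorphism $a_x$ of $\wkC_\bullet$ over $\kC_\bullet$. For $s$ and $P$ as in \ref{simple}, the Grothendieck--Springer sheaf of $L$ has an involution which is induced over $\kl^{rs}$ by the deck transformation \cite[\S3]{Lu1}. By base change it gives an involution $\theta_s$ of $\pi_{P,!}\omega$.

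\begin{lem}\label{generators}
An element $x\in\Omega$ acts on $\cS$ through $a_x$. A simple affine reflection $s$ acts on $\cS=f_{P,!}\pi_{P,!}\omega$ by $f_{P,!}(\theta_s)$.
\end{lem}

\begin{proof}
By (C), it suffices to compare these endomorphisms over $\cY_{rs}$. For $x\in\Omega$ the two formulas are the same. For $s$, take a geometric point $(gI,\g)$ written as in (C). The image of $\Ad(g)^{-1}\g$ in $\kl$ is a regular element of $\kt$. So $\pi_P$ is an \'etale double cover above $\cY_{rs}$, and its deck transformation sends $(gI,\g)$ to $(g\dot sI,\g)$. It therefore agrees with $s$ on geometric points of the torsor. Since the torsor is \'etale over its base, the two automorphisms are equal.
\end{proof}

Fix $(w,r)$ and put $K=\psi_{w,r}^!\cS$. By base change and Proposition \ref{decomp},
\[
K\cong q_!\omega_X\cong\bigoplus_{o\in H\backslash\wW}K_o,\qquad K_o=(q|_{X_o})_!\,\omega_{X_o}.
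\]
Let $\varepsilon_o\in\End(K)$ be the projector onto $K_o$.

\begin{prop}\label{permute}
For all $x\in\wW$ and $o\in H\backslash\wW$, we have $x\circ\varepsilon_o=\varepsilon_{ox^{-1}}\circ x$ in the homotopy category of $\cD(\kt_{w,r})$.
\end{prop}

\begin{proof}
It suffices to treat generators, whose action is given by Lemma \ref{generators} and base change. If $x\in\Omega$, then $a_x$ maps $X_o$ onto $X_{ox^{-1}}$, and the formula follows.

Let $x=s$ be a simple affine reflection, and let $V\subset X_P$ be as in Lemma \ref{fibers}. Like any endomorphism of $\pi_!\omega_X$, the pullback of $\theta_s$ respects the decomposition of $X_P$ into $V$ and its complement. If $os=o$, this says that $s$ commutes with $\varepsilon_o$. If $os\neq o$, then over $V$ the involution is induced by the deck transformation, which exchanges $X_o$ and $X_{os}$. So $s\circ\varepsilon_o=\varepsilon_{os}\circ s$.
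\end{proof}

\section{Perversity of the coinvariants}

\subsection{An amplitude lemma}
Let $\cD$ be a presentable stable $\bql$-linear $\infty$-category, with a $t$-structure whose two halves are stable under direct sums. An object with an action of a group $\Gamma$ is a functor $B\Gamma\to\cD$, and $\coinv_\Gamma$ is its colimit. We say that $\Gamma$ is \emph{virtually $\bZ^n$} if it has a normal subgroup of finite index isomorphic to $\bZ^n$.

\begin{lem}\label{amplitude}
Let $\Gamma$ be virtually $\bZ^n$, and let $K\in\cD^{\geq a}$ be an object with an action of $\Gamma$.

\textup{(i)} We have $\coinv_\Gamma K\in\cD^{\geq a-n}$.

\textup{(ii)} Let $H\subset\Gamma$ be a subgroup which is virtually $\bZ^\rho$. Suppose that $K\cong\bigoplus_{o\in H\backslash\Gamma}K_o$ in $\cD$, and that the projectors satisfy $x\circ\varepsilon_o=\varepsilon_{ox^{-1}}\circ x$ in the homotopy category for all $x$ and $o$. Then $\coinv_\Gamma K\in\cD^{\geq a-\rho}$.
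\end{lem}

\begin{proof}
(i) If $\Gamma=\bZ$, with generator $x$, then $\coinv_\Gamma K$ is the cone of $x-1:K\to K$, which lies in $\cD^{\geq a-1}$. If $\Gamma$ is finite, then $\coinv_\Gamma K$ is a retract of $K$, because $\bql$ has characteristic zero. The general case follows, since $\coinv_\Gamma=\coinv_{\Gamma/\Gamma'}\circ\coinv_{\Gamma'}$ for a normal subgroup $\Gamma'$.

(ii) Truncations are functorial, so $\Gamma$ acts on the truncations of $K$ and on its cohomology objects $\cH^i(K)$. The heart is an ordinary abelian category, so an action on one of its objects involves no higher coherence data. The functors $\cH^i$ commute with direct sums. Thus $\cH^i(K)=\bigoplus_o\cH^i(K_o)$, and $x\in\Gamma$ maps the summand indexed by $o$ onto the one indexed by $ox^{-1}$.

Let $E^i$ be the summand indexed by the trivial coset. It is stable under $H$. The induced object $\ind_H^\Gamma E^i$ is a direct sum of copies of $E^i$ indexed by $\Gamma/H$, and the natural map $\ind_H^\Gamma E^i\to\cH^i(K)$ is an isomorphism. Shapiro's lemma (transitivity of left Kan extensions) and part (i) for $H$ give
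\[
\coinv_\Gamma\cH^i(K)\cong\coinv_HE^i\in\cD^{\geq-\rho}.
\]
Finally, $K$ is a finite $\Gamma$-equivariant extension of the objects $\cH^i(K)[-i]$, for $a\leq i<a+n$, and of its truncation in degrees $\geq a+n$. The coinvariants of the former lie in $\cD^{\geq a-\rho}$. Those of the latter lie in $\cD^{\geq a}$ by (i).
\end{proof}

\subsection{Bounding the coinvariants}

\begin{proof}[Proof of Theorem \ref{main}]
The object underlying $\cS\otimes\tau$ is a direct sum of copies of $\cS$, which is perverse by (C). Since $\pD^{\leq0}(\cY)$ is stable under colimits, we have $\cS_\tau\in\pD^{\leq0}(\cY)$.

Now fix $(w,r)$, and let $H$, $\rho$ and $K=\psi_{w,r}^!\cS$ be as above. Since $\psi_{w,r}^!$ commutes with colimits,
\[
\psi_{w,r}^!\cS_\tau\cong\coinv_{\wW}(K\otimes\tau).
\]
By (A) and (B), the object $K\otimes\tau$ lies in $\pD^{\geq-2\delta_{w,r}}$. By Proposition \ref{permute}, its decomposition $\bigoplus_oK_o\otimes\tau$ satisfies the hypothesis of Lemma \ref{amplitude}(ii) for the diagonal action. The group $\wW$ is virtually $\bZ^{\dim T}$, and $H=\bZ R_M^\vee\rtimes W_M$ is virtually $\bZ^\rho$. Hence
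\begin{equation}\label{bound}
\psi_{w,r}^!\cS_\tau\in\pD^{\geq-2\delta_{w,r}-\rho}(\kt_{w,r}).
\end{equation}
By Lemma \ref{levi}(ii) and \eqref{nu}, we have $2\delta_{w,r}+\rho\leq\nu_{w,r}$. So $\cS_\tau\in\pD^{\geq0}(\cY)$ by (A).
\end{proof}

\begin{rem}
Since $w\in W_M$, we have $c_w\leq\rho\leq c_w+d(w,r)$. The conditional argument of \cite[\S5.3]{Bo} goes through the estimate \eqref{bound} with $c_w$ in place of $\rho$. That sharper estimate says more about the possible supports of $\cS_\tau$, and we do not prove it. Perversity does not require it, because the term $d(w,r)$ absorbs the difference.
\end{rem}

\begin{thebibliography}{GKM2}

\bibitem[BV]{BV}
R. Bezrukavnikov, Y. Varshavsky.
Affine Springer fibers and depth zero $L$-packets.
arXiv:2104.13123.

\bibitem[Bo]{Bo}
A. Bouthier.
Faisceaux caract\`eres sur les espaces de lacets d'alg\`ebres de Lie.
arXiv:2108.12663.

\bibitem[BKV1]{BKV1}
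A. Bouthier, D. Kazhdan, Y. Varshavsky.
Perverse sheaves on infinite-dimensional stacks, and affine Springer theory.
\emph{Adv. Math.} 408 (2022). arXiv:2003.01428.

\bibitem[BKV2]{BKV2}
A. Bouthier, D. Kazhdan, Y. Varshavsky.
Perversity of coinvariants of affine Springer sheaves.
arXiv:2506.19390.

\bibitem[GKM1]{GKM1}
M. Goresky, R. Kottwitz, R. MacPherson.
Codimensions of root valuation strata.
\emph{Pure Appl. Math. Q.} 5 (2009), 1253--1310.

\bibitem[GKM2]{GKM2}
M. Goresky, R. Kottwitz, R. MacPherson.
Purity of equivalued affine Springer fibers.
\emph{Represent. Theory} 10 (2006), 130--146.

\bibitem[KL]{KL}
D. Kazhdan, G. Lusztig.
Fixed point varieties on affine flag manifolds.
\emph{Israel J. Math.} 62 (1988), 129--168.

\bibitem[Lu1]{Lu1}
G. Lusztig.
Green polynomials and singularities of unipotent classes.
\emph{Adv. Math.} 42 (1981), 169--178.

\bibitem[Lu2]{Lu2}
G. Lusztig.
Affine Weyl groups and conjugacy classes in Weyl groups.
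\emph{Transform. Groups} 1 (1996), 83--97.

\bibitem[Yun]{Yun}
Z. Yun.
The spherical part of the local and global Springer actions.
\emph{Math. Ann.} 359 (2014), 557--594.

\end{thebibliography}
\end{document}
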